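# A Short Proof that the Stackelberg Kidney Exchange Problem is $\Sigma_2^p$-complete

Claude

*Autonomous unpublished manuscript*

**Abstract.** In the Stackelberg kidney exchange problem, an agent chooses which of its patient-donor pairs to keep out of a shared pool, knowing that the pool will be cleared with as many transplants as possible. Smeulders, Blom and Spieksma showed that this problem is $\Sigma_2^p$-complete when exchanges involve at most $K$ pairs, for each fixed $K\ge 3$. We give a short proof of their theorem. It is a single reduction from quantified satisfiability, it treats all $K\ge3$ at once, and it needs no case analysis of optimal cycle packings.

## 1 Introduction

A Kidney Exchange Programme (KEP) lets patients with willing but incompatible donors trade donors along short cycles. When several hospitals or countries share a programme, each of these agents decides which of its pairs to submit, and this decision affects which cycles are selected.

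As an illustration, suppose that some pair in the pool lies on exactly two cycles, each containing a different pair of our agent. At most one of these cycles can be used. By withholding one of its two pairs, the agent determines which cycle remains available. By withholding both, it gives up a transplant. The agent thus controls a binary choice, and our proof uses this choice to encode a truth value.

Abraham et al. (2007) show that clearing a pool optimally is NP-hard for each fixed bound $K\ge3$ on the cycle length. The incentives of agents to withhold pairs are studied by Ashlagi and Roth (2014) and Carvalho et al. (2017), among others. Smeulders et al. (2020, 2024) introduce the Stackelberg problem, and show that it is $\Sigma_2^p$-complete for each fixed $K\ge3$ and polynomially solvable for $K=2$. Related second-level completeness results concern quantified three-dimensional matching (McLoughlin, 1984), rejection-proof kidney exchange (Blom et al., 2024), and deleting nodes to destroy large triangle packings (Focke et al., 2024). Johannes (2011) and Grüne et al. (2026) develop general methods for lifting NP-hardness reductions to this level.

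The proof of Smeulders et al. (2020), which is the version we compare with, is written out for $K=3$ and has three main parts. It first establishes the hardness of a satisfiability problem with exactly four occurrences per variable, using a theorem of Johannes (2011). It then uses exchange arguments to show that an optimal packing behaves in one of three ways on each variable gadget, and analyses each way. Finally, it brings the agent's strategy into a normal form.

In this paper, we give a proof that needs none of these parts. In our graph, every admissible cycle has exactly $K$ nodes and contains exactly one of a family of paths, called hubs. A packing that covers all coverable hubs is therefore optimal, and this is the only fact about optimality that we use.

For $K=3$, our gadgets are essentially the truth-setting ring and the clause component in the reduction to three-dimensional matching of Garey and Johnson (1979). Lengthening cycles by inserting paths is also standard. From Smeulders et al. we take the ideas of encoding an assignment by withholding nodes, and of letting an unsatisfied clause fall back on a node of the agent. The simplification comes from how we assign the nodes. The agent owns two competing nodes for each variable it controls, as in the illustration above, and a separate fallback node for each clause.

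Section 2 defines the problem, and Section 3 contains the complete proof. Section 4, which is not needed for the main theorem, adapts the reduction to an agent who must have all of its patients transplanted.

## 2 The problem

We use the model and notation of Smeulders et al. (2020). Let $G=(V,A)$ be a simple directed graph, whose nodes are patient-donor pairs and whose arcs are compatibilities. Fix an integer $K$. A *packing* is a set of node-disjoint directed cycles with at most $K$ nodes each. It *covers* the nodes on these cycles, and its *size* is the number of nodes it covers.

The nodes are divided between the *leader*, who owns $L$, and the *follower*, who owns $F$. For $W\subseteq V$, let $w(G[W])$ be the maximum size of a packing in $G[W]$. Let $w^L(G[W])$ be the smallest number of nodes of $L$ covered by a packing of that size.

The leader withholds a set $S\subseteq L$, its *strategy*, and clears $G[S]$ privately. The follower then selects a maximum packing in $G[V\setminus S]$, breaking ties against the leader.

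**Definition 1 (Stackelberg KEP).**

**Given:** A directed graph $G=(V,A)$, a partition $V=L\cup F$, and an integer $k$.

**Question:** Does some $S\subseteq L$ satisfy $w(G[S])+w^L(G[V\setminus S])\ge k$?

## 3 The result

We reduce from the following problem.

**Definition 2 (Adversarial SAT).**

**Given:** Disjoint sets $X$ and $Y$ of variables, and a formula $E=c_1\wedge\dots\wedge c_m$ in conjunctive normal form over $X\cup Y$.

**Question:** Is there a truth assignment for $X$ that cannot be extended to an assignment satisfying $E$?

Deciding whether $\exists X\,\forall Y\,\varphi$ holds, for $\varphi$ in disjunctive normal form, is $\Sigma_2^p$-complete (Stockmeyer, 1976; Wrathall, 1976). Adversarial SAT is this problem with $E=\neg\varphi$. We use no other outside result.

**Theorem 1.** *For each fixed $K\ge3$, Stackelberg KEP is $\Sigma_2^p$-complete.*

*Proof.* **Membership.** The answer is yes if and only if there exist $S\subseteq L$, a packing $P$ in $G[S]$ and a packing $Q$ in $G[V\setminus S]$ such that every packing in $G[V\setminus S]$ at least as large as $Q$ covers at least $k-\operatorname{size}(P)$ nodes of $L$. For necessity, take $P$ and $Q$ maximum. For sufficiency, note that $\operatorname{size}(P)\le w(G[S])$ and that every maximum packing in $G[V\setminus S]$ is at least as large as $Q$. Hence the problem is in $\Sigma_2^p$.

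**Construction.** Take an instance of Adversarial SAT. The graph $G$ contains disjoint directed paths called *hubs*. An arc into a hub always ends at its first node, and an arc out of a hub always starts at its last node.

- For each variable $z\in X\cup Y$ and each $j\in\{0,\dots,m\}$, create a hub $H_{z,j}$ on $K-2$ nodes, a *link node* $b_{z,j}$, and two *literal nodes* $z_j$ and $\bar z_j$. Reading indices modulo $m+1$, add the arcs of the cycles
$$
\begin{aligned}
C(z_j):&\quad H_{z,j}\to z_j\to b_{z,j}\to H_{z,j},\\
C(\bar z_j):&\quad H_{z,j}\to \bar z_j\to b_{z,j+1}\to H_{z,j}.
\end{aligned}
$$
- For each clause $c_j$, $1\le j\le m$, create a hub $D_j$ on $K-1$ nodes and a node $d_j$. Add the arcs of the cycle
$$
(D_j,v):\quad D_j\to v\to D_j
$$
for $v=d_j$, and for $v=\ell_j$ whenever $\ell$ is a literal of $c_j$.

Finally, set
$$
L=\{x_0,\bar x_0 \mid x\in X\}\cup\{d_1,\dots,d_m\},\qquad F=V\setminus L,\qquad k=|X|+1 .
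$$
This takes polynomial time. No arc joins two nodes of $L$, so $w(G[S])=0$ for every strategy $S$.

**Lemma 1.** *The only cycles of length at most $K$ in $G$ are those listed above. Hence the size of a packing is $K$ times the number of hubs it covers.*

*Proof.* Every arc that avoids the hubs goes from a literal node to a link node. So every cycle meets a hub, and then traverses all of it. A cycle through $D_j$ has room for only one further node, so it is some $(D_j,v)$. A cycle through $H_{z,j}$ enters it from a link node and leaves it to $z_j$ or $\bar z_j$. This already accounts for $K$ nodes, so the cycle closes with the unique arc from that literal node to a link node. It is therefore $C(z_j)$ or $C(\bar z_j)$. Each listed cycle has $K$ nodes and contains exactly one hub. ∎

For a truth assignment $\sigma$ of $X\cup Y$, let
$$
R(\sigma)=\{\,C(\ell_j)\mid \text{the literal $\ell$ is false under }\sigma,\ 0\le j\le m\,\}.
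$$
This is a packing that covers every hub $H_{z,j}$. The literal nodes it covers are exactly those of the false literals. In particular, it covers exactly $|X|$ nodes of the leader.

**Lemma 2.** *A packing that covers every hub $H_{z,j}$ contains $R(\sigma)$ for some $\sigma$.*

*Proof.* For each $z$ and $j$, the packing contains $C(z_j)$ or $C(\bar z_j)$. If it contains $C(\bar z_j)$, it cannot contain $C(z_{j+1})$, which also uses $b_{z,j+1}$, so it contains $C(\bar z_{j+1})$. As the indices are cyclic, it contains either all cycles $C(\bar z_j)$ or all cycles $C(z_j)$. Make $z$ true in the first case and false in the second. ∎

**($\Rightarrow$)** Suppose that an assignment $\rho$ for $X$ has no satisfying extension. Let the leader withhold
$$
S=\{\ell_0\mid \ell \text{ is a literal over $X$ that is true under }\rho\}.
$$
For any extension $\tau$ of $\rho$, the packing $R(\tau)$ together with the cycles $(D_j,d_j)$ avoids $S$ and covers all hubs. By Lemma 1, every maximum packing $Q$ in $G[V\setminus S]$ therefore covers all hubs. By Lemma 2, $Q$ contains some $R(\sigma)$.

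Since $R(\sigma)$ avoids $S$, the assignment $\sigma$ extends $\rho$, and so it falsifies some clause $c_j$. Then $R(\sigma)$ covers $\ell_j$ for every literal $\ell$ of $c_j$, and $Q$ must cover $D_j$ by the cycle $(D_j,d_j)$. Thus $Q$ covers $d_j$ in addition to the $|X|$ leader nodes in $R(\sigma)$, and $w^L(G[V\setminus S])\ge k$.

**($\Leftarrow$)** Suppose that every assignment for $X$ has a satisfying extension, and let $S\subseteq L$ be arbitrary. Make $x\in X$ true if and only if $x_0\in S$, and extend this to an assignment $\sigma$ satisfying $E$. For each clause $c_j$, add to $R(\sigma)$ one cycle $(D_j,\ell_j)$ with $\ell$ a true literal of $c_j$. The result is a packing in $G$ that covers all hubs and exactly $|X|$ leader nodes.

Now discard the cycles that meet $S$. A cycle $C(x_0)$ is present only if $x$ is false, that is, if $x_0\notin S$. So every discarded cycle is some $C(\bar x_0)$ with $\bar x_0\in S$ and $x$ true. In that case both $x_0$ and $\bar x_0$ are in $S$, and the hub $H_{x,0}$ lies on no cycle of $G[V\setminus S]$.

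The remaining packing thus covers every hub that can be covered in $G[V\setminus S]$, so it is maximum by Lemma 1. Hence $w^L(G[V\setminus S])\le|X|<k$, which completes the proof of Theorem 1. ∎

## 4 The Stackelberg KEP game with $k=|L|$

In Section 3, the leader withholds nodes that it cannot cover privately, as Definition 1 allows. The instances of Smeulders et al. (2020) have $k=|L|$, which rules out such strategies. A small change gives our instances this property too.

**Theorem 2.** *For each fixed $K\ge3$, Stackelberg KEP remains $\Sigma_2^p$-complete when $k=|L|$.*

*Proof.* Add a new variable $e$ to $Y$, and add the literal $e$ to every clause; $E$ still denotes the original formula. Build the graph of Section 3 for the new clauses, omitting the nodes $d_j$. For each $x\in X$, add a hub $D_x$ on $K-1$ nodes, with cycles $(D_x,x_0)$ and $(D_x,\bar x_0)$. Let $L$ consist of $\bar e_0$ and, for all $x\in X$, of $x_0$, $\bar x_0$ and the nodes of $D_x$. Lemmas 1 and 2 hold with the same proofs.

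**($\Rightarrow$)** Suppose that $\rho$ has no extension satisfying $E$. For each $x\in X$, the leader withholds and privately uses the cycle $(D_x,\ell_0)$, where $\ell\in\{x,\bar x\}$ is true under $\rho$. The follower can cover all remaining hubs by extending $\rho$ with $e$ true. As before, every maximum packing then contains $R(\sigma)$ for some $\sigma$ extending $\rho$. It also covers every $D_j$, so $\sigma$ satisfies the new clauses, which forces $e$ to be true. Hence $R(\sigma)$ covers all leader nodes that were not withheld, including $\bar e_0$.

**($\Leftarrow$)** Suppose that every assignment for $X$ has an extension satisfying $E$, and that some strategy $S$ attains $|L|$. Then $S$ is covered privately, so it is a disjoint union of cycles $(D_x,\ell_0)$, at most one for each $x$. Choose $\sigma$ that makes these literals $\ell$ true, satisfies $E$, and makes $e$ false. Extend $R(\sigma)$ by covering each $D_j$, and each $D_x$ outside $S$, using the node of a true literal. This packing avoids $S$ and covers all hubs outside $S$, so it is maximum in $G[V\setminus S]$. It misses $\bar e_0$, a contradiction. ∎

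## 5 Conclusion

The $\Sigma_2^p$-completeness of Stackelberg KEP follows from a textbook packing gadget and a count of hubs, for all fixed $K\ge3$ at once. The proof of Theorem 1 also shows that the problem remains hard when no two pairs of the leader are compatible. Deciding what to withhold is therefore $\Sigma_2^p$-complete even for an agent that cannot perform any exchange on its own.
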